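# Uniqueness and Dynamical Selection of Chaotic States in Random Recurrent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a nonzero mean coupling, the Sompolinsky–Crisanti–Sommers (SCS) network has four phases: quiescence, persistent activity, asynchronous chaos and synchronous chaos. This phase diagram has been obtained by assuming stationarity, choosing one solution of the dynamical mean-field equations out of a continuum, and solving the resulting conditions numerically. We prove, for all parameter values, that the chosen state exists, is unique up to sign, and is the only stationary state that the mean-field dynamics can approach from initial data with nonzero mean. Existence and uniqueness follow from a variational principle that covers fixed points and chaos together. The boundary between the two chaotic phases is strictly re-entrant: along it, $J_0/J$ increases with the gain from $1$ to $\sqrt{\pi-2}$. For the initial-value problem, convergence of the mean-square activity alone forces convergence of the whole correlation function to the selected state. Under the same hypothesis, two runs of a chaotic network decorrelate down to the plateau of the autocorrelation, yet have identical time-averaged activities. We do not prove this hypothesis in the chaotic phases.

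## 1. Introduction

Sompolinsky, Crisanti and Sommers [1] showed that a large network with random asymmetric couplings becomes chaotic above a critical gain. Their dynamical mean-field (DMF) theory maps the stationary autocorrelation onto the motion of a particle in a potential. The chaotic state is identified with the separatrix, the orbit that comes to rest on a maximum of the potential.

The construction has been extended to nonzero mean inputs, noise, low-rank connectivity and related solvable models [2–7]. Martorell et al. [8] used it to describe the network with mean coupling $J_0/N$. Besides the quiescent (Q) and asynchronous-chaos (AC) phases, they characterized a phase of persistent activity (PA) and one of synchronous chaos (SC), in which time averages differ among units. Their phase diagram resembles that of the Sherrington–Kirkpatrick (SK) model. Later work treats excitatory and inhibitory populations [9], predictability [10] and the full Lyapunov spectrum [11,12], starting from the stationary DMF solution.

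Three points have, to our knowledge, remained unproved. First, the SC state is defined by three coupled equations, and their solution has not been shown to exist, to be unique, or to be the covariance of a process. Second, the shape of the SC region is known from numerical solutions. Third, the separatrix belongs to a continuum of stationary solutions, and the arguments for choosing it rest on simulations, weak-noise limits or linear fluctuations about stationarity [2,4,6,8]. Rigorous work concerns mainly the mean-field limit on finite time intervals [13–15], or stationary solutions under a contraction condition [16].

Here we settle the first two points. For the third, we show that no other stationary state can be approached, and we reduce convergence to that of one scalar function.

Section 2 fixes the model. Section 3 gives the variational principle and the phase diagram. Section 4 treats the initial-value problem, and Section 5 treats chaos and ergodicity breaking. Section 6 discusses what remains open. The longer proofs are in the Appendices.

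## 2. SCS model and dynamical mean-field formulation

The network is

$$\partial_t x_i=-x_i+\phi\Big(g\sum_{j=1}^N W_{ij}x_j\Big),\qquad \phi=\tanh, \tag{1}$$

with independent Gaussian couplings of mean $J_0/N\ge0$ and variance $J^2/N$. The initial values are i.i.d. in $[-1,1]$, independent of the couplings, and not identically zero. We write $\beta=gJ>0$ and $b=gJ_0$.

As in [8], our starting point is the $N\to\infty$ description of a typical unit,

$$\partial_t x=-x+\phi(z),\qquad z(t)=bM(t)+\beta\eta(t). \tag{2}$$

Here $M(t)=\langle x(t)\rangle$, and $\eta$ is a centered Gaussian process, independent of $x(0)$, with covariance $C(t,s)=\langle x(t)x(s)\rangle$. All our theorems concern Eq. (2). The input $z$ has mean $h=bM$, covariance $K=\beta^2C$ and variance $v(t)=K(t,t)$. By sign symmetry we take $M\ge0$. The letters $Z,Z'$ denote independent standard Gaussians.

Let $z,z'$ be jointly Gaussian with mean $h$, variance $v>0$ and covariance $c$. The Hermite expansion gives

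$$\Xi(c;h,v)=\langle\phi(z)\phi(z')\rangle=\sum_{n\ge0}\frac{c^n}{n!}\langle\phi^{(n)}(z)\rangle^2 . \tag{3}$$

We define

$$\Psi(c)=\beta^2\,\Xi(c;h,v),\qquad f(c)=\Psi(c)-c,\qquad V(c)=\int_0^c f . \tag{4}$$

By Eq. (3), $f(0)\ge0$ and $f$ is strictly convex on $[0,v]$. By Price's theorem [17], $\Psi'=\beta^2\langle\phi'(z)\phi'(z')\rangle\in(0,\beta^2]$.

A stationary state consists of a number $h$ and a covariance function $K(\tau)$ such that [1,8]

$$h=b\langle\phi(h+\sqrt v Z)\rangle,\qquad K''=-V'(K),\quad K(0)=v,\quad K'(0)=0. \tag{5}$$

We call it *admissible* in either of two cases:

- $K$ is non-constant and has a limit as $\tau\to\infty$.
- $K$ is constant and obeys the de Almeida–Thouless (AT) inequality $\beta^2\langle\phi'(z)^2\rangle\le1$ [18].

This excludes periodic solutions and unstable fixed points, a choice that Section 4 justifies. We write $k=K(\infty)$, $C_0=v/\beta^2$, $C_\infty=k/\beta^2$ and $\Delta=C_\infty-M^2$. The phases are Q ($v=0$), PA ($K$ constant, $M\ne0$), AC ($K$ non-constant, $M=0$) and SC ($K$ non-constant, $M\neq0$).

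## 3. Phases and phase transitions: a variational principle

### 3.1. Stationary states as minimizers

Define

$$R(c;h,v)=\frac{2}{v^2-c^2}\int_c^v\Xi(c';h,v)\,dc',\qquad \Lambda(h,v)=\min_{0\le c\le v}R(c;h,v), \tag{6}$$

with $R(v;h,v)=\langle\phi^2\rangle/v$ by continuity. Neither function depends on $\beta$ or $b$. They are related to the potential by

$$\beta^2R(c)-1=\frac{2\,[V(v)-V(c)]}{v^2-c^2}. \tag{7}$$

**Lemma 1.** *For given $h\ge0$ and $v>0$, the equation for $K$ in (5) has an admissible solution $K_*$ if and only if*

$$\beta^2\Lambda(h,v)=1. \tag{8}$$

*The minimizer in (6) is then unique. It equals the plateau $k$ and is the smallest zero of $f$ in $[0,v]$. Either $k=v$ and $K_*$ is constant, or $f'(k)<0<f(v)$ and $K_*$ decreases exponentially to $k$.*

*Proof.* By (7), condition (8) says that $V\le V(v)$ on $[0,v]$ and that either $V(k)=V(v)$ for some $k<v$, or $f(v)=0$.

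In the first case $k$ maximizes $V$. Since $f(0)\ge0$, this gives $f(k)=0$ even when $k=0$. Strict convexity and $\int_k^vf=0$ imply $f'(k)<0<f(v)$, so $k$ is the smallest zero of $f$ and $V<V(v)$ on $(k,v)$. A particle released at $v$ therefore approaches $k$ exponentially. Appendix B shows that this orbit is a covariance function.

In the second case $V\le V(v)$ forces $f'(v)\le0$, which is the AT inequality, and then $f>0$ on $[0,v)$. The two cases exclude each other.

Conversely, an admissible constant has $f(v)=0$ and $f\ge0$ on $[0,v]$. An admissible non-constant solution has $0\le k<v$, because $k$ is its spectral mass at zero frequency. It also has $f(k)=0$ and, by energy conservation, $V(k)=V(v)$. Convexity then gives $V\le V(v)$ on $[0,v]$. ∎

The fixed-point equation and the separatrix conditions are thus the boundary and non-boundary cases of one minimization. Appendix A.1 puts $R$ in the form

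$$R=\frac{\big\langle\operatorname{artanh}^2\!\big[\tanh(h+\sigma_+Z)\,\tanh(\sigma_-Z')\big]\big\rangle}{\sigma_+^2\sigma_-^2},\qquad \sigma_\pm^2=\frac{v\pm c}{2}, \tag{9}$$

and derives the following monotonicity. Let $\chi(h,v)=\langle\phi(h+\sqrt vZ)\rangle/h$, with $\chi(0,v)=\langle\phi'(\sqrt vZ)\rangle$.

**Lemma 2.** *The functions $\Lambda$ and $\langle\phi^2\rangle/v$ are continuous, strictly increasing in $h\ge0$ and strictly decreasing in $v>0$. The function $\chi$ is continuous, strictly decreasing in $h$ and decreasing in $v$.*

**Theorem 1 (existence and uniqueness).** *For every $\beta>0$ and $b\ge0$ there is exactly one admissible state with $M=0$. Its input variance $v_0$ is positive if and only if $\beta>1$. There is exactly one admissible state with $M>0$ if*

$$b>b_c=1/\langle\phi'(\sqrt{v_0}\,Z)\rangle ,$$

*and there is none otherwise. Along this branch $h$ and $C_0$ increase strictly with $b$. The parameters $M$, $C_0$ and $C_\infty$ are continuous in $b$ and join those of the $M=0$ state at $b_c$.*

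*Proof.* The function $R$ is a weighted average of $\Xi(c')/c'$. Hence $\langle\phi\rangle^2/v\le\Lambda\le\langle\phi^2\rangle/v$, and for $h=0$ Eq. (3) also gives $\Lambda\ge\langle\phi'\rangle^2$. So $\Lambda\to0$ as $v\to\infty$. As $v\to0$, $\Lambda\to\infty$ if $h>0$ and $\Lambda\to1$ if $h=0$.

By Lemma 2, Eq. (8) has exactly one root $v_*(h)$ for each $h>0$. For $h=0$ it has one root $v_0$ if $\beta>1$ and none if $\beta\le1$. In the latter case we set $v_0=0$, since the quiescent state is admissible exactly when $\beta\le1$. Lemma 2 also makes $v_*$ continuous and strictly increasing, with $v_*(0^+)=v_0$.

For $h>0$ the first equation in (5) reads $b=1/\chi(h,v_*(h))$. The right side is continuous, strictly increasing and at least $h$. It therefore maps $(0,\infty)$ bijectively onto $(b_c,\infty)$. Finally, $k$ is continuous because it is a unique minimizer. ∎

The *selected state* is the state with $M>0$ when it exists, and the state with $M=0$ otherwise. We denote its autocorrelation by $C_*=K_*/\beta^2$.

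### 3.2. Boundaries of the SC phase

The two boundary conditions, $b=b_c$ and equality in the AT inequality, were derived in [5,8]. The next theorem, proved in Appendices A.2 and A.3, determines their global geometry. Let $\Phi=\ln\cosh$.

**Theorem 2 (phase diagram).**

*(i) For $\beta\le1$ the selected state is Q if $b\le1$ and PA if $b>1$.*

*(ii) For each $\beta>1$ the AT equality holds at exactly one point $b_{AT}$ of the branch of fixed points with $M>0$, and $b_c<b_{AT}$. The selected state is AC for $b\le b_c$, SC for $b_c<b<b_{AT}$, and PA for $b\ge b_{AT}$.*

*(iii) The AC–SC boundary is the curve*

$$gJ=\frac{v}{\sqrt{2\operatorname{Var}\Phi(\sqrt vZ)}},\qquad \frac{J_0}{J}=\frac{1}{\operatorname{Corr}\big(\Phi(\sqrt vZ),Z^2\big)},\qquad 0<v<\infty. \tag{10}$$

*Both coordinates increase strictly with $v$: $gJ$ from $1$ to $\infty$, and $J_0/J$ from $1$ to $\sqrt{\pi-2}\approx1.068$.*

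*(iv) $\Delta>0$ throughout SC and PA. As the AC–SC boundary is approached from SC,*

$$\frac{\Delta}{M^2}\to\frac{J^2}{J_0^2-J^2}>\frac1{\pi-3}. \tag{11}$$

Part (iii) explains the observation in [8] that this boundary is almost vertical, whereas its SK counterpart is exactly vertical [19]. The ratio $J_0/J$ is the inverse correlation coefficient of two similar functions of $Z$. Its limiting value also follows from the known infinite-gain variance $C_0=2(1-2/\pi)$ [2].

The monotonicity gives three regimes. For $J_0\le J$ the symmetry is never broken. For $J_0/J\ge\sqrt{\pi-2}$ it is broken at every $g>1/J_0$. In between, it is broken on a single bounded interval of gains and restored above it.

## 4. Phases and phase transitions: beyond stationarity

We now drop time-translation invariance and start Eq. (2) at $t=0$.

**Theorem 3 (selection).** *Let $M(0)>0$ and suppose that $C(t,t)$ converges as $t\to\infty$. Then*

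$$M(t)\to M,\qquad C(t+\tau,t)\to C_*(\tau)\quad\text{locally uniformly in }\tau,$$

*where $(M,C_*)$ is the selected state. If $M(0)=0$, the same holds with the admissible state of zero mean.*

The proof is in Appendix C and rests on the following mechanism. Once $h$ and $v$ have settled, $K(t,s)$ obeys a damped wave equation with a comparison principle. It equals $v$ on the diagonal, and we show that it is close to the smallest zero $k$ of $f$ when $t\gg s\gg1$. A front joins these two values. As for bistable fronts [20], its direction of motion is set by the sign of $V(v)-V(k)$.

- If $V(k)>V(v)$, the front moves toward the diagonal and creates a cusp in $K$. This is impossible, because trajectories have bounded speed.
- If $V(k)<V(v)$, the front moves outward and drives $K$ above $v$. This is impossible for a covariance.

Only the balance $V(k)=V(v)$ remains. The separatrix condition is thus a Maxwell construction enforced by the dynamics.

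The following consequences need no convergence hypothesis.

**Corollary.** *(i) No solution of the initial-value problem approaches a non-constant periodic solution of (5), or a fixed point that violates the AT inequality.*

*(ii) In the AC and SC phases, $\langle(\partial_tx)^2\rangle$ does not tend to zero.*

*(iii) The hypothesis of Theorem 3 holds throughout the Q phase. For each $\beta$ and $M(0)>0$, it also holds for all sufficiently large $b$.*

## 5. Chaos and ergodicity breaking

The usual test for chaos linearizes the distance between two copies about the stationary state [1,4,8]. We follow that distance through its nonlinear evolution.

Consider two runs $x,x'$ of the same network whose initial values have the same law. Suppose their covariance $\nu^\times$ satisfies $0\le\nu^\times<\nu=\operatorname{Var}x(0)$. This includes independent initial conditions and arbitrarily close ones. In the two-copy DMF theory [1,4], each run obeys Eq. (2), and the two noises are jointly Gaussian with cross-covariance $C^\times(t,s)=\langle x(t)x'(s)\rangle$.

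**Theorem 4.** *Under the hypothesis of Theorem 3, let $M$, $C_0$, $C_\infty$ and $\Delta$ refer to the limiting state.*

*(i) $C^\times(t+\tau,t)\to C_\infty$ for every $\tau$. In particular,*

$$\big\langle[x(t)-x'(t)]^2\big\rangle\to2\,(C_0-C_\infty), \tag{12}$$

*which is positive in AC and SC and zero in Q and PA.*

*(ii) The time averages $T^{-1}\int_0^Tx\,dt$ and $T^{-1}\int_0^Tx'\,dt$ converge in mean square to the same random variable $m$, with $\langle m\rangle=M$ and $\operatorname{Var}m=\Delta$.*

The proof is in Appendix D. Part (i) shows that, in a chaotic phase, any nonzero initial distance ends at the same final value.

Part (ii) sharpens the ergodicity breaking found in [8]. There, the time averages were shown to vary among units and among realizations of the couplings. Here we find that they do not vary among these runs of one network. In spin-glass terms, the overlap between two such runs takes the single value $C_\infty$. The AT line therefore marks the loss of synchronization between runs, while their frozen pattern of activity stays the same on both sides of it.

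## 6. Conclusions and Discussion

The stationary DMF theory of the SCS network with mean coupling reduces to the two scalar equations $\beta^2\Lambda(h,v)=1$ and $h=b\langle\phi\rangle$. Their monotonicity gives a unique selected state at every point of the phase diagram and excludes discontinuous transitions in $J_0$. It relies on the concavity of $\phi$ on the positive axis. Without that property the onset of chaos can be discontinuous [21].

Theorems 1 and 2 and the Corollary are unconditional. Theorems 3 and 4 assume that $C(t,t)$ converges, which is weaker than the stationarity assumed in [1–8]. We have verified this hypothesis only in Q and deep in PA. Elsewhere, the one alternative left open is that the mean-square activity never settles, and excluding it is the main remaining problem. We have also taken $N\to\infty$ before $t\to\infty$, so we make no claim about times that grow with $N$.

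## Appendix A. Monotonicity and phase boundaries

We use the following fact repeatedly. Under a Gaussian of mean $h>0$, an odd function that is positive on $(0,\infty)$ has a positive average. Consequently, the average of an increasing function of $|z|$ increases with $h\ge0$.

### A.1. Proof of Eq. (9) and Lemma 2

Price's theorem gives $\partial_c\langle\Phi(z)\Phi(z')\rangle=\Xi(c)$, so

$$2\int_c^v\Xi=\big\langle[\Phi(z)-\Phi(z')]^2\big\rangle .$$

The variables $a=(z+z')/2$ and $d=(z-z')/2$ are independent, with variances $\sigma_+^2$ and $\sigma_-^2$. Moreover $v^2-c^2=4\sigma_+^2\sigma_-^2$ and $\Phi(a+d)-\Phi(a-d)=2\operatorname{artanh}(\tanh a\tanh d)$. This proves (9).

Set $\omega(a,d)=[\Phi(a+d)-\Phi(a-d)]/2d$, with $\omega(a,0)=\phi(a)$. Then, also at $c=v$,

$$R=\sigma_+^{-2}\,\big\langle Z'^2\,\omega(h+\sigma_+Z,\sigma_-Z')^2\big\rangle .$$

The function $\omega$ is even in $d$, and odd and strictly increasing in $a$. For $a,d>0$, the second derivative of its numerator with respect to either variable is $\phi'(a+d)-\phi'(a-d)<0$. The numerator vanishes at $d=0$. Hence, on this quadrant, $\omega$ is strictly concave in $a$ and decreasing in $d$.

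It follows that $R$ increases strictly with $h$ and does not increase with $\sigma_-$. For fixed $d$ and $a=h+\sigma Z$,

$$\sigma^3\,\partial_\sigma\frac{\langle\omega^2\rangle}{\sigma^2}=2\langle\omega\,(a\,\partial_a\omega-\omega)\rangle-2h\langle\omega\,\partial_a\omega\rangle<0,$$

where the first term is negative by concavity. This step is the Latała–Guerra argument for the SK model [22], applied to $\omega$ in place of $\tanh$.

At fixed $c/v$ neither $\sigma_\pm$ decreases with $v$, and $\sigma_+$ increases. So $R$ decreases strictly with $v$. Minimizing over $c/v\in[0,1]$ preserves continuity and both strict monotonicities.

Finally, $u(h)=\langle\phi(h+\sqrt vZ)\rangle$ satisfies $u(0)=0$ and $u''=2\partial_vu=\langle\phi''\rangle<0$ for $h>0$. This gives the claims on $\chi$. ∎

### A.2. Proof of Theorem 2 (i) and (ii)

For $h>0$ let $q(h)$ be the unique positive root of $q=\beta^2\langle\phi^2(h+\sqrt qZ)\rangle$. It is differentiable, by the strict inequality in A.1. Put $\Gamma(h)=\beta^2\langle\phi'(h+\sqrt qZ)^2\rangle$. By Lemma 1, the admissible solution at $h$ is constant exactly when $\Gamma(h)\le1$. For $\beta\le1$ this always holds, which proves (i).

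Let $\beta>1$. At $h=0$ we have $f(0)=0$, so $k=0<v_0$. By continuity the solution is non-constant for small $h$, and there $\Gamma>1$. Also $\Gamma\to0$ as $h\to\infty$, since $q\le\beta^2$. As $b$ increases with $h$, it remains to prove that $\Gamma'<0$ wherever $\Gamma=1$.

*Step 1: $\Gamma=1$ implies $h<q$.* At such a point $B(h,v)=\langle\phi^2\rangle-v\langle\phi'^2\rangle$ vanishes for $v=q$. Since $B$ increases with $h$, it suffices to show that $B(v,v)>0$.

Let $s_j(v)=\langle\operatorname{sech}^j(\sqrt vZ)\rangle$. For $h=v$ the density of $z$ is $e^{z-v/2}$ times the centered density, so

$$B(v,v)=1-e^{-v/2}(s_1+vs_3).$$

We have $s_1'=s_1/2-s_3$ and $s_3'\le0$, so $(s_1+vs_3)'\le1/2$. Thus $s_1+vs_3\le1+v/2<e^{v/2}$.

*Step 2.* Differentiate the equation for $q$, and use $\Gamma=1$ and $\phi''=-2\phi\phi'$. This gives

$$q'=\langle\phi\phi'\rangle/\langle\phi^2\phi'\rangle .$$

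Put $\theta=h/q<1$. Nishimori's symmetrization [19] gives $\langle\phi\phi'\rangle=\langle\phi\phi'\tanh\theta z\rangle<\langle\phi^2\phi'\rangle$. So $0<q'<1$, and $\theta'=(q-hq')/q^2>0$.

The density of $|z|$ is proportional to $e^{-z^2/2q}\cosh\theta z$. Up to a constant, its logarithmic derivative in $h$ is $q'z^2/2q^2+\theta'z\tanh\theta z$, which increases strictly with $|z|$. Since $\phi'^2$ decreases strictly with $|z|$, the two have negative covariance. Hence $\Gamma'<0$. ∎

### A.3. Proof of Theorem 2 (iii) and (iv)

At $h=0$ the minimizer is $c=0$, so (8) reads $1/\beta^2=2\operatorname{Var}\Phi(\sqrt vZ)/v^2$. By Theorem 1 and Lemma 2, this defines an increasing bijection from $v\in(0,\infty)$ to $\beta\in(1,\infty)$. Gaussian integration by parts gives $\operatorname{Cov}(\Phi(\sqrt vZ),Z^2)=v\chi(0,v)=v/b_c$. With $\operatorname{Var}Z^2=2$ we obtain (10).

As $v\to0$ the correlation tends to $1$. As $v\to\infty$ it tends to $\operatorname{Corr}(|Z|,Z^2)=(\pi-2)^{-1/2}$.

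For monotonicity, put $Y=Z^2$, $\sigma=\sqrt v$ and $u(y)=\Phi(\sigma\sqrt y)$. Then $\sigma\partial_\sigma u'=(1+r)u'$, where $r(y)=2\sigma\sqrt y/\sinh(2\sigma\sqrt y)$. Both $u'$ and $r$ are positive and strictly decreasing. Hoeffding's identity [23] states that

$$\operatorname{Cov}\big(u_1(Y),u_2(Y)\big)=\iint u_1'(y)\,u_2'(y')\,H(y,y')\,dy\,dy',$$

with $H(y,y')=P(Y\le\min(y,y'))\,P(Y>\max(y,y'))$. Define

$$\Theta(y)=\frac{\int H(y,y')\,u'(y')\,dy'}{\int H(y,y')\,dy'} .$$

For $y_1<y_2$, the ratio $H(y_2,y')/H(y_1,y')$ is constant in $y'$ outside $[y_1,y_2]$ and increasing inside. Since $u'$ decreases strictly, so does $\Theta$.

Let $\mathsf p$ be the probability density proportional to $u'(y)\int H(y,y')\,dy'$. Hoeffding's identity gives

$$\sigma\partial_\sigma\ln\frac{\operatorname{Var}u(Y)}{\operatorname{Cov}(u(Y),Y)^2}=\frac{2\operatorname{Cov}_{\mathsf p}(\Theta,r)}{\langle\Theta\rangle_{\mathsf p}}>0,$$

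because $\Theta$ and $r$ both decrease. This proves (iii).

If $h>0$, then $f(0)>0$, so $k>0$ and $\Delta=\Xi(k)-\Xi(0)>0$. As $b\downarrow b_c$ we have $k\to0$, and Eq. (3) gives $C_\infty=M^2+[(\beta/b_c)^2+o(1)]\,C_\infty$. Since $\beta/b_c=J/J_0$ on the boundary, (11) follows from (iii). ∎

## Appendix B. The half-line problem and positive definiteness

For $w:[0,\infty)\to[0,v]$ define the order-preserving map

$$(\mathcal Dw)(\tau)=ve^{-\tau}+\int_0^\tau d\tau'\,e^{-(\tau-\tau')}\int_0^\infty dy\,e^{-y}\,\Psi\big(w(\tau'+y)\big).$$

The function $u=\mathcal Dw$ is the bounded solution of $u-u''=\Psi(w)$ with $u(0)=v$.

**Lemma 3.** *Suppose that $\beta^2\Lambda(h,v)\ge1$ and that some $\bar w:[0,\infty)\to[0,v]$ satisfies $\mathcal D\bar w\le\bar w$. Then $\beta^2\Lambda=1$, and the iterates $w_n=\mathcal D^n0$ increase to $K_*$. In particular $K_*\le\bar w$.*

*Proof.* The iterates increase to some $w\le\bar w$ with $w''=-f(w)$ and $w(0)=v$. Energy conservation gives

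$$w'(\tau)^2=w'(0)^2+2[V(v)-V(w(\tau))].$$

By (7) the bracket is nonnegative. Since $w$ is bounded, $w'(0)=0$.

If $\beta^2\Lambda>1$, then $f(v)>0$ and $V<V(v)$ on $[0,v)$. So $w$ leaves $v$ and then descends with speed bounded away from zero, contradicting $w\ge0$. Hence $\beta^2\Lambda=1$, and $w$ solves the same initial-value problem as $K_*$. ∎

Now assume (8). Let $\mathcal G=(1-\partial_\tau^2)^{-1}$ be convolution with $e^{-|\tau|}/2$ on $\mathbb R$, so that $K_*=\mathcal G\Psi(K_*)$. Apply Lemma 3 with $\bar w=K_*$ and extend each $w_n$ evenly. Then

$$w_{n+1}=\mathcal G\Psi(w_n)+\epsilon_ne^{-|\tau|},\qquad \epsilon_n=v-\mathcal G\Psi(w_n)(0)\ge v-\mathcal G\Psi(K_*)(0)=0 .$$

By Eq. (3) and Schur's product theorem, $\Psi$ preserves positive definiteness. So does $\mathcal G$. By induction every $w_n$ is positive definite, and hence so is $K_*$.

If also $h=b\langle\phi\rangle$, take a Gaussian process $z$ with mean $h$ and covariance $K_*$. Then $x(t)=\int_{-\infty}^te^{-(t-t')}\phi(z(t'))\,dt'$ is a stationary solution of Eq. (2).

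## Appendix C. Proof of Theorem 3 and of the Corollary

### C.1. The two-time equation

Let $\Psi_{t,s}(c)=\beta^2\langle\phi(z)\phi(z')\rangle$ for a Gaussian pair with means $h(t),h(s)$, variances $v(t),v(s)$ and covariance $c$. Its derivative lies in $(0,\beta^2]$. Write

$$\mathcal E[F](t,s)=\int_0^t\!\!\int_0^se^{-(t-t')-(s-s')}F(t',s')\,ds'\,dt' .$$

With $\nu=\operatorname{Var}x(0)$, integrating Eq. (2) gives

$$K(t,s)=\beta^2\big[\nu e^{-t-s}+M(t)M(s)\big]+\mathcal E\big[\Psi_{\cdot,\cdot}(K)-\Psi_{\cdot,\cdot}(0)\big](t,s). \tag{C.1}$$

In particular, $K=\mathcal E[\Psi_{\cdot,\cdot}(K)]+O(e^{-\min(t,s)})$. For $t\ge t_0$, Eq. (2) also gives

$$K(t,s)=e^{-(t-t_0)}K(t_0,s)+\int_{t_0}^te^{-(t-t')}P(t',s)\,dt', \tag{C.2}$$

$$P(t,s)=\beta^2e^{-s}M(0)\langle\phi(z(t))\rangle+\int_0^se^{-y}\,\Psi_{t,s-y}\big(K(t,s-y)\big)\,dy .$$

Since $|x|\le1$ and $|\partial_tx|\le2$, the kernel $K$ is uniformly Lipschitz and

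$$K(s+\tau,s)\ge\tfrac12[v(s)+v(s+\tau)]-2\beta^2\tau^2 . \tag{C.3}$$

The equation for $M$ preserves its sign, and $M(t)\ge M(0)e^{-t}$.

Hold $M(\cdot)$ and $v(\cdot)$ at their true values and iterate the right side of (C.1) from $K_0=0$. The Hermite expansion reads

$$\Psi_{t,s}(c)-\Psi_{t,s}(0)=\sum_{n\ge1}\alpha_n(t)\,\alpha_n(s)\,c^n,\qquad \alpha_n(t)=\beta\langle\phi^{(n)}(z(t))\rangle/\sqrt{n!}\,.$$

By Schur's theorem and induction, $0\preceq K_n\preceq K_{n+1}\preceq K$ as positive semidefinite kernels. In particular, the iterates stay in the domain of $\Psi_{t,s}$. They also increase pointwise, because $\Psi_{t,s}$ is increasing. The Lipschitz bound gives $|K-K_n|\le\beta^2(\beta^2ts)^n/n!^2$. Thus $K_n\uparrow K$ locally uniformly, and $K\ge0$.

### C.2. Limits of the mean and the variance

Assume that $v(t)\to v$. The mean input obeys $\dot h=h\,[b\chi(h,v(t))-1]$, and $\chi$ decreases strictly in $h$. If $h(0)>0$, then $h(t)$ tends to the positive root of $b\chi(h,v)=1$ when $b\chi(0,v)>1$, and to zero otherwise. If $h(0)=0$, it stays zero. In all cases $M(t)\to\langle\phi(h+\sqrt vZ)\rangle$.

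Suppose $v=0$, so that $h=0$ as well. If $\beta>1$, there are $\lambda>1$ and $S$ such that $\Psi_{t,s}'\ge\lambda^2$ for $t,s\ge S$. By (C.1), $\tilde K=e^{t+s}K$ then satisfies

$$\tilde K(t,s)\ge\beta^2C(0,0)+\lambda^2\int_S^t\!\!\int_S^s\tilde K .$$

Iterating gives $v(t)\ge\beta^2C(0,0)\,e^{-2t}I_0(2\lambda(t-S))\to\infty$, where $I_0$ is the modified Bessel function. This is a contradiction. So $v=0$ requires $\beta\le1$, and also $b\le1$ if $M(0)>0$. This is the quiescent case of the theorem.

From now on $v>0$, and $\Psi,f,V$ refer to the limit $(h,v)$. We set $\Psi(c)=\Psi(v)$ for $c>v$. By uniform continuity, $\Psi_{t,s}(c)-\Psi(c)\to0$ as $\min(t,s)\to\infty$, uniformly in $0\le c\le\sqrt{v(t)v(s)}$.

### C.3. Correlation with the remote past

The next lemma is a two-time analogue of Bolthausen's overlap recursion [24].

**Lemma 4.** *The function $f$ has a smallest zero $k$ in $[0,v]$, and $\liminf K(t,s)\ge k$ as $\min(t,s)\to\infty$. For every $\rho>0$ there is $S_0$ with the following property. For all $S\ge S_0$ and $L>0$ there is $X>0$ such that $K(t,s)\le k+\rho$ whenever $s\in[S,S+L]$ and $t\ge s+X$.*

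*Proof.* By induction in (C.1), $K_n(t,s)\to\ell_n$ as $\min(t,s)\to\infty$, where $\ell_0=0$ and $\ell_{n+1}=\Psi(\ell_n)$. Also $\ell_n\le v$. So $\ell_n$ increases to the smallest zero $k$ of $f$. Since $K\ge K_n$, the lower bound follows.

For $n\ge p$, apply the Cauchy–Schwarz inequality to the kernels $K_n-K_p$ and $K-K_n$, whose diagonals are at most $\beta^2$:

$$K(t,s)\le K_p(t,s)+\beta\sqrt{(K_n-K_p)(t,t)}+\beta\sqrt{(K-K_n)(s,s)} .$$

Choose $p$ with $\beta\sqrt{k-\ell_p}<\rho/3$. Choose $S_0$ so that $K_p\le k+\rho/3$ for $t,s\ge S_0$. Given $S$ and $L$, choose $n$ so that the last term is below $\rho/3$ on $[S,S+L]$. As $t\to\infty$ the middle term tends to $\beta\sqrt{\ell_n-\ell_p}<\rho/3$. ∎

### C.4. Exclusion of $\beta^2\Lambda<1$

Suppose $\beta^2\Lambda(h,v)<1$. By (7), $V$ exceeds $V(v)$ somewhere in $[0,v)$. Convexity of $f$ then gives $k<v$, $f'(k)<0$ and $V(k)>V(v)$.

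Fix $\delta>0$ small. Then $f+\delta$ has a simple smallest zero $k_\delta\in(k,v)$, at which $V(c)+\delta c$ attains its strict maximum on $[0,v]$. Energy conservation provides a solution of $w''=-f(w)-\delta$ that decreases from $w(0)=v$ to $k_\delta$, with $w'(0)<0$. It satisfies

$$w(\xi)=(\mathcal Dw)(\xi)+\delta\,(1-e^{-\xi}). \tag{C.4}$$

Choose $\rho>0$, $\kappa\in(0,1)$ and $L$ such that $\beta^2(\rho+\kappa\|w'\|_\infty+2e^{-L})\le\delta/2$. Let $0<\epsilon<\min(\rho,\delta/2)$. Take $S\ge S_0$ so large that

$$K\le v+\epsilon,\qquad \Psi_{t,s}(K)\le\Psi(K)+\epsilon\qquad\text{for }t,s\ge S,$$

and take $X$ from Lemma 4. Define the position of the front and the excess of $K$ over it by

$$\gamma(s)=s+\max\{0,\;X-\kappa\,(s-S-L)_+\},\qquad E(s)=\sup_{\xi\ge0}\,[K(\gamma(s)+\xi,s)-w(\xi)] .$$

The function $E$ is continuous. By Lemma 4 and $w>k$, we have $E\le\rho$ on $[S,S+L]$.

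Suppose $E\le\rho$ on $[S,s]$ for some $s\ge S+L$. Let $t'=\gamma(s)+\xi'$ with $\xi'\ge0$, and let $0\le y\le s-S$. Since $\gamma(s)-\gamma(s-y)\ge(1-\kappa)y$ and $w$ decreases,

$$K(t',s-y)\le w\big(\xi'+(1-\kappa)y\big)+\rho\le w(\xi'+y)+\kappa y\|w'\|_\infty+\rho .$$

In $P(t',s)$, the initial term and the range $y>s-S$ each contribute at most $\beta^2e^{-L}$. As $\Psi$ is nondecreasing and $\beta^2$-Lipschitz,

$$P(t',s)\le\int_0^\infty e^{-y}\,\Psi\big(w(\xi'+y)\big)\,dy+\delta .$$

Insert this into (C.2) with $t_0=\gamma(s)$ and use (C.4). The result is $E(s)\le\epsilon<\rho$. By continuity, $E(s)\le\epsilon$ for all $s\ge S+L$.

For large $s$ we have $\gamma(s)=s$. Since $\epsilon$ is arbitrary, $\limsup_sK(s+\tau,s)\le w(\tau)$. With (C.3) this gives $w(\tau)\ge v-2\beta^2\tau^2$, contradicting $w'(0)<0$.

### C.5. Convergence

We now know that $\beta^2\Lambda\ge1$. Let $\bar w(\tau)=\liminf_sK(s+\tau,s)\in[0,v]$. Fatou's lemma in (C.2), with $t_0=s$, gives $\bar w\ge\mathcal D\bar w$. By Lemma 3, $\beta^2\Lambda=1$ and $\bar w\ge K_*$.

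Thus $v=v_*(h)$. If $h>0$, then $b\chi(h,v)=1$ by C.2, and the limit is the unique state with $M>0$. If $h=0$ and $M(0)>0$, then C.2 gives $b\le b_c$. In both cases the limit is the selected state. If $M(0)=0$, it is the admissible state of zero mean.

For the matching upper bound, set

$$F_t(y,y')=\Psi\big(K(t-y,t-y')\big)-\Psi\big(K_*(y-y')\big),\qquad 0\le y,y'\le t .$$

These functions are uniformly bounded and uniformly Lipschitz, and $\liminf_tF_t\ge0$ pointwise. By (C.1) on the diagonal and $K_*=\mathcal G\Psi(K_*)$,

$$\iint e^{-y-y'}F_t\,dy\,dy'\to v-K_*(0)=0 .$$

Hence $F_t\to0$ locally uniformly. Since $\Psi$ increases strictly on $[0,v]$ and $\limsup K\le v$, it follows that $K(t,t-\tau)\to K_*(\tau)$ locally uniformly. ∎

### C.6. Proof of the Corollary

(i) Approaching any stationary state makes $C(t,t)$ converge, so Theorem 3 applies.

(ii) Suppose $\langle(\partial_tx)^2\rangle\to0$. Then every limit point of $(h(t),v(t))$ solves $h=b\langle\phi\rangle$ and $v=\beta^2\langle\phi^2\rangle$. By Lemma 2 there are at most two solutions with $h=0$ and at most one with $h>0$. The limit set is connected, so $v(t)$ converges. Theorem 3 then gives a non-constant limit $C_*$, which contradicts the vanishing speed.

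(iii) Let $\|\cdot\|_p$ denote the $L^p$ norm. In the Q phase $\dot h\le\phi(h)-h$, so $h\to0$. The norm $n=\|x\|_2$ obeys $\dot n\le-n+h+\|\phi(nZ)\|_2$, and $\|\phi(nZ)\|_2<n$ for $n>0$. So $n\to0$.

For large $b$, the bound $v\le\beta^2$ gives $\liminf h(t)\ge h_-$, where $b\chi(h_-,\beta^2)=1$. This root satisfies $h_-/b\to1$ as $b\to\infty$. Let $n_1=\|\partial_tx\|_2$. Differentiating Eq. (2) and using Hölder's inequality gives

$$\dot n_1\le\big[-1+(b+2\beta)\,\|\phi'(z)\|_4\big]\,n_1 .$$

Since $\phi'(z)\le4e^{-2z}$, we have $\|\phi'(z)\|_4\le4e^{-2h+8\beta^2}$. For large $b$, $n_1$ therefore decays exponentially and $C(t,t)$ converges. ∎

## Appendix D. Proof of Theorem 4

The case $v=0$ is immediate, so let $v>0$. The kernel $K^\times=\beta^2C^\times$ solves (C.1) with $\nu^\times$ in place of $\nu$. Its iterates from zero increase pointwise, lie below $K_n$, and have the same limits $\ell_n$. Therefore

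$$0\le K^\times\le K,\qquad \liminf_{\min(t,s)\to\infty}K^\times(t,s)\ge k . \tag{D.1}$$

If $k=v$, this proves (i). Assume $k<v$.

### D.1. The two runs stay apart

Choose $c\in(k,v)$ with $\Psi(c)<c$. Let $\psi=(K_*-c)_+$, with support $[-\tau_0,\tau_0]$. The kinks of $\psi$ are convex. By convexity of $\Psi$, in the sense of distributions,

$$\psi-\psi''\le[\Psi(K_*)-c]\,\mathbf 1_{\psi>0}\le\Psi'(K_*)\,\psi-[c-\Psi(c)]\,\mathbf 1_{\psi>0} .$$

Applying $\mathcal G$, we find $\mu>0$ such that $\mathcal G[\Psi'(K_*)\psi]\ge\psi+\mu$ on $[-\tau_0,\tau_0]$.

The difference $D=K-K^\times\ge0$ satisfies

$$D=\beta^2(\nu-\nu^\times)\,e^{-t-s}+\mathcal E\big[\Psi_{\cdot,\cdot}(K)-\Psi_{\cdot,\cdot}(K-D)\big] ,$$

so $D>0$ everywhere. Choose $\delta,L>0$ with $v(\delta+2\beta^2e^{-L})\le\mu/2$. By Theorem 3 and continuity of $\langle\phi'\phi'\rangle$, there are $S$ and $\epsilon_0$ such that

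$$\Psi_{t,s}(K)-\Psi_{t,s}(K-\epsilon\psi)\ge\epsilon\psi\,[\Psi'(K_*)-\delta]\qquad\text{for }t,s\ge S,\ \epsilon\le\epsilon_0 ,$$

with $\psi$ and $K_*$ evaluated at $t-s$.

Consider the strip $t,s\ge S$, $|t-s|\le\tau_0$. Fix $\epsilon\in(0,\epsilon_0]$ so that $D>\epsilon\psi$ on its compact part $\min(t,s)\le S+L$. Suppose $D\le\epsilon\psi$ somewhere in the strip, and take such a point with the least $t+s$. Then $\min(t,s)>S+L$, and $D\ge\epsilon\psi$ on $[t-L,t)\times[s-L,s)$. Keeping only this square in $\mathcal E$ gives

$$D(t,s)\ge\epsilon\,\big\{\mathcal G[\Psi'(K_*)\psi](t-s)-\mu/2\big\}>\epsilon\,\psi(t-s),$$

a contradiction. So $D>\epsilon\psi$ throughout the strip.

### D.2. They decorrelate down to the plateau

Let $U(\tau)=\limsup_sK^\times(s+\tau,s)$, a Lipschitz function. By (D.1) and the previous step, $k\le U\le K_*-\epsilon\psi$. Fatou's lemma gives $U\le\mathcal G\Psi(U)$. Set

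$$Y_1=U-k,\quad Y_2=K_*-U,\quad A_1=\Psi(U)-\Psi(k),\quad A_2=\Psi(K_*)-\Psi(U).$$

All four functions are nonnegative and decay exponentially. They satisfy $Y_1\le\mathcal GA_1$ and $Y_2\ge\mathcal GA_2$. Since $A_2>0$ near the origin, $Y_2>0$ everywhere. By symmetry of $\mathcal G$,

$$\int A_1Y_2\ge\int A_1\,\mathcal GA_2=\int A_2\,\mathcal GA_1\ge\int A_2Y_1 .$$

Strict convexity of $\Psi$ gives $A_1Y_2<A_2Y_1$ wherever $Y_1>0$, and both products vanish elsewhere. Hence $Y_1\equiv0$, that is, $U\equiv k$. With (D.1) this proves (i).

### D.3. Time averages

Let $\bar x_T=T^{-1}\int_0^Tx\,dt$, and define $\bar x'_T$ likewise. Split $[0,T]$ into blocks of length $L$. The triangle inequality and Theorem 3 give

$$\limsup_T\,\langle\bar x_T^2\rangle\le L^{-2}\int_0^L\!\!\int_0^LC_*(t-s)\,dt\,ds ,$$

and the right side tends to $C_\infty$ as $L\to\infty$. The same bound holds for $\bar x'_T$.

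By Lemma 4 and (D.1), both $\langle\bar x_T\bar x_{T'}\rangle$ and $\langle\bar x_T\bar x'_{T'}\rangle$ have lower limit at least $C_\infty$ as $T,T'\to\infty$. Therefore $\|\bar x_T-\bar x_{T'}\|_2\to0$ and $\|\bar x_T-\bar x'_{T'}\|_2\to0$. The two averages have a common limit $m$, with $\langle m\rangle=M$ and $\langle m^2\rangle=C_\infty$. This proves (ii). ∎
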